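\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The Lambert series of logarithm]{A short proof of the transformation for the Lambert series of logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee, Dixit and Gupta transformed $\sum_{n\geq1}\log(n)/(e^{ny}-1)$, where $\re(y)>0$, into a series involving the derivative of Deninger's function. We prove their theorem by summing one absolutely convergent double series in two ways and comparing Laurent coefficients. No hypergeometric function, Mellin inversion or conditionally convergent integral is needed. The same identity gives Wigert's formula and the recent extension to $\log^k(n)$ by Chorge, Dixit and Kumar.
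\end{abstract}

\maketitle

\section{Introduction}

An Eisenstein series can be summed by rows or by columns, and comparing the two results gives its modular transformation. This is how one shows that the Lambert series
\begin{equation*}
L(s):=\sum_{n=1}^{\infty}\frac{n^{s-1}}{e^{ny}-1}\qquad(\re(y)>0)
\end{equation*}
transforms under $y\mapsto4\pi^2/y$ when $s=4,6,8,\dots$. The series is an entire function of $s$, and it has non-modular transformations at other points. At $s=1$, Wigert \cite[p.~203]{wigert} found that
\begin{equation}\label{wig}
\sum_{n=1}^{\infty}\frac{1}{e^{ny}-1}=\frac14+\frac{\gamma-\log(y)}{y}+\frac2y\sum_{n=1}^{\infty}\left\{\log\left(\frac{2\pi n}{y}\right)-\frac{\psi(z_n)+\psi(-z_n)}{2}\right\},
\end{equation}
where $\gamma$ is Euler's constant, $\psi=\Gamma'/\Gamma$ and, throughout this paper,
\begin{equation*}
z_n:=\frac{2\pi in}{y}\qquad(n\in\mathbb{Z}).
\end{equation*}
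All logarithms and powers take their principal values on $\mathbb{D}:=\mathbb{C}\setminus(-\infty,0]$.

The corresponding formula for $L'(1)$ involves one of Dilcher's generalized digamma functions \cite{dilcher},
\begin{equation}\label{psik}
\psi_k(z):=-\gamma_k-\frac{\log^k(z)}{z}-\sum_{m=1}^{\infty}\left(\frac{\log^k(m+z)}{m+z}-\frac{\log^k(m)}{m}\right)\qquad(z\in\mathbb{D},\ k\geq0),
\end{equation}
where the $\gamma_k$ are the Stieltjes constants. Here $\psi_0=\psi$, and $2\psi_1$ is the derivative of Deninger's function $R$ \cite{deninger}. Our purpose is to give a short proof of the following result of Banerjee, Dixit and Gupta \cite[Theorem 1.1]{bdg}.

\begin{theorem}\label{main}
If $\re(y)>0$, then
\begin{align}\label{form1}
\sum_{n=1}^{\infty}\frac{\log(n)}{e^{ny}-1}&=-\frac14\log(2\pi)+\frac{\log^2(y)}{2y}-\frac{\gamma^2}{2y}+\frac{\pi^2}{12y}\nonumber\\
&\quad-\frac2y(\gamma+\log(y))\sum_{n=1}^{\infty}\left\{\log\left(\frac{2\pi n}{y}\right)-\frac{\psi(z_n)+\psi(-z_n)}{2}\right\}\nonumber\\
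&\quad+\frac1y\sum_{n=1}^{\infty}\left\{\psi_1(z_n)+\psi_1(-z_n)-\frac{\log^2(z_n)+\log^2(-z_n)}{2}+\frac{y}{4n}\right\},
\end{align}
and this is equivalent to
\begin{align}\label{form2}
&y\sum_{n=1}^{\infty}\frac{\gamma+\log(ny)}{e^{ny}-1}-\frac y4\log(y)+\frac y4\left(\log(2\pi)-\gamma\right)+\frac12\log^2(y)-\frac{\gamma^2}{2}-\frac{\pi^2}{12}\nonumber\\
&\qquad=\sum_{n=1}^{\infty}\left\{\psi_1(z_n)+\psi_1(-z_n)-\frac{\log^2(z_n)+\log^2(-z_n)}{2}+\frac{y}{4n}\right\}.
\end{align}
All of these series converge absolutely.
\end{theorem}

We know of two earlier proofs. Both differentiate a transformation of Dixit, Kesarwani and Kumar \cite[Theorem 2.4]{dkk}, which expresses $L(s)$ as a series of ${}_1F_2$-functions. Both must then evaluate
\begin{equation}\label{raabe}
\sum_{m=1}^{\infty}\int_0^{\infty}\frac{u\cos(u)\log^k(u/w)}{u^2+(2\pi mw)^2}\,du,
\end{equation}
where the sum and the integral cannot be interchanged. The proof in \cite{bdg} does this for $k=1$ through a Mellin integral for $\psi_1$. It also needs a formula for a second derivative of the Mittag-Leffler function and the asymptotic expansion of $\psi_1$. Very recently, Chorge, Dixit and Kumar \cite[\S\S3--4]{cdk} evaluated \eqref{raabe} for every $k$ by finding the correction terms that the interchange requires, and so extended Theorem \ref{main} to $\log^k(n)$.

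Our proof uses neither the ${}_1F_2$-transformation nor \eqref{raabe}. It returns to rows and columns. For $z\in\mathbb{D}$ and $\re(s)>1$, let
\begin{equation}\label{H}
H(s,z):=\sum_{m=1}^{\infty}(m+z)^{-s}+\frac{z^{-s}}{2}-\frac{z^{1-s}}{s-1}.
\end{equation}
This is the error of the trapezoidal rule for $\int_0^\infty(x+z)^{-s}\,dx$. We shall see that it continues analytically to $\re(s)>0$.

\begin{theorem}\label{gen}
Let $\re(y)>0$, $\re(s)>0$ and $s\neq1$. Then
\begin{equation}\label{geneq}
\sum_{n=1}^{\infty}\frac{n^{s-1}}{e^{ny}-1}=-\frac{\zeta(1-s)}{2}+\frac{\zeta(2-s)}{y}+\frac{\Gamma(s)}{y^s}\bigg\{\zeta(s)+\sum_{n\neq0}H(s,z_n)\bigg\}.
\end{equation}
\end{theorem}

When \eqref{geneq} is expanded about $s=1$, the constant term is \eqref{wig} and the linear term is \eqref{form1}.

The ingredients of this argument are not new. The use of the Lipschitz summation formula to link $L(s)$ with a double zeta function goes back at least to Kuylenstierna, who was concerned with asymptotics; we rely on the account of his work in \cite[\S1]{dk}. The closest work in method is that of Dixit and Kumar \cite{dk}. They use the Lipschitz formula to transform $L(3),L(5),\dots$, passing through integrals akin to \eqref{raabe}. Double series of complex weight and their continuation in $s$ were studied by Lewittes \cite{lewittes} and by Lewis and Zagier \cite{lz}; see also Bettin and Conrey \cite{bc}. Subtracting Euler--Maclaurin terms to obtain a continuation is a standard device, and Theorem \ref{gen} may well be implicit in this literature. Our contribution is the observation that these steps alone prove Theorem \ref{main}.

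Section \ref{prelim} records the classical facts that we use. Section \ref{secH} contains two short lemmas on $H(s,z)$, and Section \ref{proofs} proves the two theorems. Higher powers of the logarithm are treated in the concluding remarks.

\section{Preliminaries}\label{prelim}

From now on, $y$ is fixed with $\re(y)>0$, and $\sigma=\re(s)$. The Lipschitz summation formula \cite{lipschitz} states that
\begin{equation}\label{lip}
\sum_{n\in\mathbb{Z}}(w+2\pi in)^{-s}=\frac{1}{\Gamma(s)}\sum_{k=1}^{\infty}k^{s-1}e^{-kw}\qquad(\re(w)>0,\ \sigma>1).
\end{equation}
We recall its usual proof. The function $F(t):=\sum_{k\in\mathbb{Z},\,k>-t}(t+k)^{s-1}e^{-w(t+k)}$ is continuous and has period $1$. Its $n$th Fourier coefficient is $\int_0^\infty t^{s-1}e^{-(w+2\pi in)t}\,dt=\Gamma(s)(w+2\pi in)^{-s}$. These coefficients are absolutely summable, so their sum is $F(0)$.

The functional equation $\zeta(1-s)=2(2\pi)^{-s}\cos(\pi s/2)\Gamma(s)\zeta(s)$ \cite[\S2.1]{titch} can be written in the similar form
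\begin{equation}\label{fe}
\sum_{n\neq0}(2\pi in)^{-s}=\frac{\zeta(1-s)}{\Gamma(s)}\qquad(\sigma>1).
\end{equation}
We also need three standard expansions about $a=0$, in which $\gamma_0=\gamma$:
\begin{gather}
\zeta(1+a)=\frac1a+\sum_{k=0}^{\infty}\gamma_k\frac{(-a)^k}{k!},\label{exp1}\\
\zeta(-a)=-\frac12+\frac a2\log(2\pi)+O(a^2),\qquad\log\Gamma(1+a)=-\gamma a+\frac{\pi^2}{12}a^2+O(a^3).\label{exp2}
\end{gather}

\section{Results on $H(s,z)$}\label{secH}

For $z\in\mathbb{D}$ and $k\geq0$, put
\begin{equation*}
\varphi_k(z):=\psi_k(z)+\frac{\log^k(z)}{2z}-\frac{\log^{k+1}(z)}{k+1}.
\end{equation*}
The first lemma restates the known Laurent expansion of the Hurwitz zeta function \cite{berndt}, \cite{shirasaka}. Its symmetrized form appears in \cite[Equation (3.22)]{cdk}.

\begin{lemma}\label{taylor}
For $z\in\mathbb{D}$, the function $H(s,z)$ continues analytically to $\sigma>0$, and
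\begin{equation*}
H(1+a,z)=-\sum_{k=0}^{\infty}\varphi_k(z)\frac{(-a)^k}{k!}\qquad(|a|<1).
\end{equation*}
\end{lemma}

\begin{proof}
For $\re(a)>0$, we can rewrite \eqref{H} as
\begin{equation*}
H(1+a,z)=\left(\zeta(1+a)-\frac1a\right)+\sum_{m=1}^{\infty}\left((m+z)^{-1-a}-m^{-1-a}\right)+\frac{z^{-1-a}}{2}+\frac{1-z^{-a}}{a}.
\end{equation*}
The $m$th term of the series is $O(m^{-2-\re(a)})$, locally uniformly in $a$. Hence the right-hand side is analytic for $\re(a)>-1$ and may be expanded termwise. By \eqref{exp1}, the coefficient of $(-a)^k/k!$ is
\begin{equation*}
\gamma_k+\sum_{m=1}^{\infty}\left(\frac{\log^k(m+z)}{m+z}-\frac{\log^k(m)}{m}\right)+\frac{\log^k(z)}{2z}+\frac{\log^{k+1}(z)}{k+1},
\end{equation*}
which equals $-\varphi_k(z)$ by \eqref{psik}.
\end{proof}

\begin{lemma}\label{conv}
The series $T(s):=\sum_{n\neq0}H(s,z_n)$ converges absolutely and locally uniformly for $\sigma>0$. Each series $\Phi_k:=\sum_{n\neq0}\varphi_k(z_n)$ converges absolutely, and
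\begin{equation}\label{Texp}
T(1+a)=-\sum_{k=0}^{\infty}\Phi_k\frac{(-a)^k}{k!}\qquad(|a|<1).
\end{equation}
\end{lemma}

\begin{proof}
Let $f(x)=(x+z)^{-s}$, and let $\{x\}$ be the fractional part of $x$. For each integer $m\geq0$, two integrations by parts give
\begin{equation*}
\frac{f(m)+f(m+1)}{2}-\int_m^{m+1}f(x)\,dx=\frac12\int_m^{m+1}\{x\}(1-\{x\})f''(x)\,dx.
\end{equation*}
Summing over $m$, we obtain
\begin{equation}\label{trap}
H(s,z)=\frac{s(s+1)}{2}\int_0^{\infty}\frac{\{x\}(1-\{x\})}{(x+z)^{s+2}}\,dx
\end{equation}
for $\sigma>1$, and hence for $\sigma>0$ by analytic continuation.

Since $\re(y)>0$, the numbers $1$ and $z_1$ are linearly independent over $\mathbb{R}$. So there is a constant $c=c(y)>0$ such that
\begin{equation}\label{lattice}
|x+z_n|\geq c\,(x+|n|)\qquad(x\geq0,\ n\in\mathbb{Z}).
\end{equation}
Also, $|w^{-s}|\leq e^{\pi|s|}|w|^{-\sigma}$ for $w\in\mathbb{D}$. Therefore, uniformly on compact subsets of $\sigma>0$,
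\begin{equation*}
H(s,z_n)\ll\int_0^{\infty}\frac{dx}{(x+|n|)^{\sigma+2}}\leq|n|^{-\sigma-1}\qquad(n\neq0).
\end{equation*}
This proves the first assertion. Lemma \ref{taylor} and Cauchy's inequality on the circle $|s-1|=1/2$ now give $\varphi_k(z_n)=O_{k,y}(|n|^{-3/2})$, which proves the second. Termwise differentiation of $T(s)$ gives \eqref{Texp}.
\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{gen}}
By Lemma \ref{conv}, both sides of \eqref{geneq} are analytic for $\sigma>0$, $s\neq1$. We may therefore assume that $\sigma>2$. Then $\sum(m+z_n)^{-s}$, taken over the integer pairs $(m,n)\neq(0,0)$ with $m\geq0$, converges absolutely by \eqref{lattice}. For these pairs we have $|\arg(my+2\pi in)|\leq\pi/2$, while $|\arg(y)|<\pi/2$, and so
\begin{equation*}
(m+z_n)^{-s}=y^s(my+2\pi in)^{-s}.
\end{equation*}

Put $z=z_n$ in \eqref{H}, and sum each of the three terms over $n\neq0$. In the first, we add and subtract the terms with $n=0$, interchange the summations, and apply \eqref{lip} with $w=my$:
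\begin{equation*}
\sum_{n\neq0}\sum_{m=1}^{\infty}(m+z_n)^{-s}=\frac{y^s}{\Gamma(s)}\sum_{m=1}^{\infty}\sum_{k=1}^{\infty}k^{s-1}e^{-kmy}-\zeta(s)=\frac{y^s}{\Gamma(s)}L(s)-\zeta(s).
\end{equation*}
For the other two, \eqref{fe} at $s$ and at $s-1$ gives
\begin{equation*}
\sum_{n\neq0}\frac{z_n^{-s}}{2}=\frac{y^s}{\Gamma(s)}\cdot\frac{\zeta(1-s)}{2},\qquad\sum_{n\neq0}\frac{z_n^{1-s}}{s-1}=\frac{y^s}{\Gamma(s)}\cdot\frac{\zeta(2-s)}{y}.
\end{equation*}
Hence
\begin{equation*}
\zeta(s)+T(s)=\frac{y^s}{\Gamma(s)}\left\{L(s)+\frac{\zeta(1-s)}{2}-\frac{\zeta(2-s)}{y}\right\},
\end{equation*}
which is \eqref{geneq}.\qed

\subsection{Proof of Theorem \ref{main}}
Write $\ell=\gamma+\log(y)$, so that $\Gamma(1+a)y^{-a}=\exp(-\ell a+\pi^2a^2/12+O(a^3))$. Multiply \eqref{geneq} by $y$ and put $s=1+a$. By \eqref{exp1}, \eqref{exp2} and \eqref{Texp},
\begin{align*}
yL(1+a)&=\frac y4-\frac{ay}{4}\log(2\pi)-\frac1a+\gamma+\gamma_1a\\
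&\quad+\left(1-\ell a+\left(\frac{\ell^2}{2}+\frac{\pi^2}{12}\right)a^2\right)\left(\frac1a+(\gamma-\Phi_0)+(\Phi_1-\gamma_1)a\right)+O(a^2).
\end{align*}
Comparing the coefficients of $a^0$ and $a^1$, we find that
\begin{align}
yL(1)&=\frac y4+2\gamma-\ell-\Phi_0,\label{c0}\\
yL'(1)&=-\frac y4\log(2\pi)+\left(\frac{\ell^2}{2}-\gamma\ell\right)+\frac{\pi^2}{12}+\ell\Phi_0+\Phi_1.\label{c1}
\end{align}

It remains to match the notation. We have $L'(1)=\sum_{n\geq1}\log(n)/(e^{ny}-1)$ and $\frac12\ell^2-\gamma\ell=\frac12(\log^2(y)-\gamma^2)$. For $n\geq1$, we also have $\log(\pm z_n)=\log(2\pi n/y)\pm\pi i/2$ and $\pi i/(2z_n)=y/(4n)$. Pairing $n$ with $-n$ therefore gives
\begin{align*}
\Phi_0&=-2\sum_{n=1}^{\infty}\left\{\log\left(\frac{2\pi n}{y}\right)-\frac{\psi(z_n)+\psi(-z_n)}{2}\right\},\\
\Phi_1&=\sum_{n=1}^{\infty}\left\{\psi_1(z_n)+\psi_1(-z_n)-\frac{\log^2(z_n)+\log^2(-z_n)}{2}+\frac{y}{4n}\right\},
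\end{align*}
and both series converge absolutely by Lemma \ref{conv}. Thus \eqref{c0} is Wigert's formula \eqref{wig}, and \eqref{c1} is \eqref{form1}. Adding $\ell$ times \eqref{c0} to \eqref{c1}, which is a reversible step, yields
\begin{equation*}
y\sum_{n=1}^{\infty}\frac{\gamma+\log(ny)}{e^{ny}-1}=\frac y4\left(\ell-\log(2\pi)\right)-\left(\frac{\ell^2}{2}-\gamma\ell\right)+\frac{\pi^2}{12}+\Phi_1.
\end{equation*}
This is \eqref{form2}.\qed

\section{Concluding remarks}

Only two Taylor coefficients of \eqref{geneq} were used above, and the others need no further analysis. Let $g(s)=\Gamma(s)y^{-s}$ and $M(s)=g(s)\zeta(s)+\zeta(2-s)/y-\zeta(1-s)/2$. The singularity of $M$ at $s=1$ is removable, and \eqref{geneq} reads $L=M+gT$. By Leibniz's rule and \eqref{Texp}, for every $k\geq0$,
\begin{equation*}
\sum_{n=1}^{\infty}\frac{\log^k(n)}{e^{ny}-1}=M^{(k)}(1)+\sum_{j=0}^{k}(-1)^{j+1}\binom kj g^{(k-j)}(1)\,\Phi_j.
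\end{equation*}
This is the inversion formula of Chorge, Dixit and Kumar \cite[Theorem 1.1]{cdk}. There $M^{(k)}(1)$ is written out by means of the Arakawa--Kaneko constants, which are the Laurent coefficients of $\Gamma(s)\zeta(s)$ at $s=1$.

The reason for the saving is that $\psi_k$ is present from the start, through the Taylor coefficients of the column sums \eqref{H}. In \cite{bdg} and \cite{cdk}, it appears only after \eqref{raabe} has been evaluated. That evaluation and the results on Mittag-Leffler functions in those papers are of independent interest, and the argument given here does not reprove them.

\begin{thebibliography}{99}

\bibitem{bdg} S.~Banerjee, A.~Dixit and S.~Gupta, \emph{Lambert series of logarithm, the derivative of Deninger's function $R(z)$ and a mean value theorem for $\zeta\left(\frac12-it\right)\zeta'\left(\frac12+it\right)$}, Canad. J. Math. \textbf{76} (2024); arXiv:2205.11351.

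\bibitem{berndt} B.~C.~Berndt, \emph{On the Hurwitz zeta-function}, Rocky Mountain J. Math. \textbf{2} (1972), 151--157.

\bibitem{bc} S.~Bettin and J.~B.~Conrey, \emph{Period functions and cotangent sums}, Algebra Number Theory \textbf{7} (2013), 215--242.

\bibitem{cdk} S.~Chorge, A.~Dixit and G.~Kumar, \emph{An inversion formula for the Lambert series of $\log^k(n)$, a mean-value theorem, and the Mittag-Leffler function $E_{2,b}(z)$}, arXiv:2612.05967.

\bibitem{deninger} C.~Deninger, \emph{On the analogue of the formula of Chowla and Selberg for real quadratic fields}, J. Reine Angew. Math. \textbf{351} (1984), 171--191.

\bibitem{dilcher} K.~Dilcher, \emph{On generalized gamma functions related to the Laurent coefficients of the Riemann zeta function}, Aequationes Math. \textbf{48} (1994), 55--85.

\bibitem{dkk} A.~Dixit, A.~Kesarwani and R.~Kumar, \emph{Explicit transformations of certain Lambert series}, Res. Math. Sci. \textbf{9} (2022); arXiv:2012.12064.

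\bibitem{dk} A.~Dixit and R.~Kumar, \emph{Applications of the Lipschitz summation formula and a generalization of Raabe's cosine transform}, arXiv:2209.12658.

\bibitem{lz} J.~Lewis and D.~Zagier, \emph{Period functions for Maass wave forms. I}, Ann. of Math. (2) \textbf{153} (2001), 191--258.

\bibitem{lewittes} J.~Lewittes, \emph{Analytic continuation of the series $\sum(m+nz)^{-s}$}, Trans. Amer. Math. Soc. \textbf{159} (1971), 505--509.

\bibitem{lipschitz} R.~Lipschitz, \emph{Untersuchung der Eigenschaften einer Gattung von unendlichen Reihen}, J. Reine Angew. Math. \textbf{105} (1889), 127--156.

\bibitem{shirasaka} S.~Shirasaka, \emph{On the Laurent coefficients of a class of Dirichlet series}, Results Math. \textbf{42} (2002), 128--138.

\bibitem{titch} E.~C.~Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Clarendon Press, Oxford, 1986.

\bibitem{wigert} S.~Wigert, \emph{Sur la s\'erie de Lambert et son application \`a la th\'eorie des nombres}, Acta Math. \textbf{41} (1916), 197--218.

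\end{thebibliography}

\end{document}
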